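# Morse exponents as limits of Lyapunov exponents, and the role of mean dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** San Martin and Seco showed that the Morse spectra of a flow on a flag bundle are Weyl translates of one convex set, which lies in a cone determined by the parabolic type. We sharpen this theorem in two ways, for every connected noncompact semisimple group with finite centre. First, we determine exactly which vectors are limits of Lyapunov vectors under perturbation. Over strictly ergodic bases and bases with specification, the limits of Lyapunov exponents fill the Morse spectrum. Second, over an infinite minimal base, the Morse spectrum of the attractor generically lies in a single open face of the Weyl chamber if and only if the base has mean dimension zero. This answers a question of Avila and Bochi.

## 1. Introduction

### Setting

Let $G$ be a connected noncompact semisimple Lie group with finite centre. Fix a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak s$, with maximal compact subgroup $K$, a maximal abelian subspace $\mathfrak a\subset\mathfrak s$, and a **closed** Weyl chamber $\mathfrak a^+$. Let $\Sigma$ be the set of simple roots and $W$ the Weyl group, with reflections $s_\alpha H=H-\alpha(H)\alpha^\vee$. For $J\subset\Sigma$, put $W_J=\langle s_\alpha:\alpha\in J\rangle$.

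Let $P$ be the minimal parabolic subgroup, $U$ its unipotent radical, and $U^-$ the opposite unipotent group. The Cartan projection $\kappa:G\to\mathfrak a^+$ and the Iwasawa cocycle $\sigma:G\times G/P\to\mathfrak a$ are defined by
$$g\in Ke^{\kappa(g)}K,\qquad gk\in Ke^{\sigma(g,kP)}U\quad(k\in K).$$

Let $T$ be a chain transitive homeomorphism of an infinite compact metric space $X$, and let $Q\to X$ be a principal $G$-bundle. Let $\mathcal A$ be the space of automorphisms of $Q$ covering $T$, with the uniform topology. We treat discrete time only.

In Borel frames taken from a continuous $K$-reduction $R\subset Q$, an element $\phi\in\mathcal A$ is represented by a bounded map $A:X\to G$. For the trivial bundle, $\mathcal A=C(X,G)$. Put $A^n(x)=A(T^{n-1}x)\cdots A(x)$. For an invariant probability measure $\mu$, define
$$\lambda_n(\phi,\mu)=\frac1n\int\kappa(A^n(x))\,d\mu(x),\qquad \lambda(\phi,\mu)=\lim_n\lambda_n(\phi,\mu).$$
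The Lyapunov spectrum $\Lambda_{\rm Ly}(\phi)$ is the set of all existing limits $\lim_n\frac1n\sigma(A^n(x),\xi)$.

The chain components of $\phi$ on the flag bundle $Q/P$ are denoted $\mathcal M_w$, $w\in W$, with $\mathcal M_1$ the attractor. Let $\Theta=\Theta(\phi)\subset\Sigma$ be the parabolic type. Let $\Lambda_w(\phi)$ be the Morse spectrum of $\mathcal M_w$, and put $\Lambda_{\rm Mo}(\phi)=\bigcup_w\Lambda_w(\phi)$.

### Previous results

The main theorem of San Martin and Seco [SS] says that $\Lambda_{\rm Ly}\subset\Lambda_{\rm Mo}$ are $W$-invariant, that $\Lambda_1$ is $W_\Theta$-invariant, and that
$$\Lambda_w=w^{-1}\Lambda_1,\qquad \beta>0\text{ on }\Lambda_1\text{ for every positive root }\beta\notin\operatorname{span}\Theta.\tag{1}$$
Thus no exponent in $\Lambda_1$ is more singular than the parabolic type allows, and some Morse exponent is exactly that singular. The strongest related results known to me are these.

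* Alves and San Martin [AS] characterize when the Oseledets and Morse decompositions agree. They prove that agreement implies continuity of $\lambda(\cdot,\mu)$, and that the Morse spectrum over a uniquely ergodic base is a polyhedron.
* Bochi and Viana [BV] prove that the Oseledets splitting of a fixed measure is generically trivial or dominated. This covers matrix groups acting transitively on projective space, such as $\mathrm{SL}(d,\mathbb R)$, $\mathrm{SL}(d,\mathbb C)$ and $\mathrm{Sp}(2d,\mathbb R)$.
* Bochi and Bonatti [BB] determine the spectra obtainable by perturbing $\mathrm{GL}(d,\mathbb R)$-cocycles along long periodic orbits.
* Avila and Bochi [AB] for $\mathrm{SL}(2,\mathbb R)$, and Bochi [B] for $\mathrm{GL}(d,\mathbb R)$, obtain the Bochi–Viana conclusion for all invariant measures at once, when $T$ is minimal and $\dim X<\infty$. Both papers ask whether finite dimension is necessary.

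### New results

Define the polytope
$$\Pi(\phi,\mu)=\operatorname{conv}\big(W_{\Theta(\phi)}\lambda(\phi,\mu)\big).$$
Proposition 1, a short consequence of [SS] and Kostant's convexity theorem, shows that $\Lambda_1=\bigcup_\mu\Pi(\phi,\mu)$.

**Theorem A.** *Let $\mu_k$ be fully supported ergodic measures converging weak-\* to $\mu$. A constant sequence is allowed. For every $\phi\in\mathcal A$,*
$$\Big\{\lim_k\lambda(\psi_k,\mu_k):\ \psi_k\to\phi\text{ and the limit exists}\Big\}=\mathfrak a^+\cap\Pi(\phi,\mu).\tag{2}$$
*If fully supported ergodic measures are dense among invariant measures, then for every $\phi\in\mathcal A$,*
$$\Lambda_{\rm Mo}(\phi)=\bigcap_{\varepsilon>0}\ \overline{\bigcup_{d(\psi,\phi)<\varepsilon}\Lambda_{\rm Ly}(\psi)}.\tag{3}$$

The density hypothesis holds for strictly ergodic systems and for systems with specification [Si], including mixing subshifts of finite type.

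**Corollary B.** *Let $\mu$ be ergodic and fully supported. Then $\lambda(\cdot,\mu)$ is continuous at $\phi$ if and only if*
$$\{\alpha\in\Sigma:\alpha(\lambda(\phi,\mu))=0\}=\Theta(\phi).$$
*This equality holds on a residual subset of $\mathcal A$.*

This gives the converse to the continuity theorem of [AS]. It extends the cocycle theorem of [BV] to every $G$ above, including $\mathrm{SO}_0(p,q)$ and the exceptional groups.

Call $\phi$ **flat** if every $\alpha\in\Theta(\phi)$ vanishes on $\Lambda_1(\phi)$. For flat $\phi$, the cone in (1) is replaced by a single open face:
$$\Lambda_1\subset\{H:\ \alpha(H)=0\text{ for }\alpha\in\Theta,\ \ \beta(H)>0\text{ for }\beta\in\Sigma\setminus\Theta\}.$$
Then *every* Morse exponent has exactly the multiplicities of the parabolic type.

**Theorem C.** *Let $T$ be minimal.*

1. *If $(X,T)$ has mean dimension zero, then flat automorphisms are residual in $\mathcal A$, for every $G$ and $Q$.*
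2. *If $(X,T)$ has positive mean dimension, then for every $G$ there is a nonempty open subset of $C(X,G)$ on which $\Theta=\Sigma$ and the Morse spectrum contains a fixed ball about $0$. No cocycle in this set is flat.*

For $\mathrm{SL}(2,\mathbb R)$, flat means uniformly hyperbolic or of uniform subexponential growth. So **the Avila–Bochi dichotomy holds exactly when the base has mean dimension zero.** Finite dimension is therefore not necessary. It cannot simply be dropped either, because minimal systems of positive mean dimension exist [LW].

To my knowledge, Theorems A and C are new even for $\mathrm{SL}(d,\mathbb R)$.

## 2. Preliminaries

### Lie theory

We use the following standard facts; see [BQ, Ch. 6] and [GGKW, §§2–3]. First,
$$|\kappa(agb)-\kappa(g)|\le|\kappa(a)|+|\kappa(b)|.$$

For each $\alpha\in\Sigma$ there is an irreducible real representation $\rho_\alpha$ with a one-dimensional highest weight space $\mathbb Re_\alpha$. Its highest weight $\omega_\alpha$ satisfies $\omega_\alpha(\alpha^\vee)>0$, and $\omega_\alpha(\beta^\vee)=0$ for simple $\beta\ne\alpha$. Choose a $K$-invariant inner product for which $\mathfrak s$ acts symmetrically and $|e_\alpha|=1$. Then
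$$\log\|\rho_\alpha(g)\|=\omega_\alpha\kappa(g),\qquad \log|\rho_\alpha(gk)e_\alpha|=\omega_\alpha\sigma(g,kP).$$
The ratio of the first two singular values of $\rho_\alpha(g)$ is $e^{\alpha\kappa(g)}$.

The $\omega_\alpha$ form a basis of $\mathfrak a^*$. Write $H\preceq H'$ if $\omega_\alpha(H)\le\omega_\alpha(H')$ for all $\alpha$. Thus $\sigma(g,\xi)\preceq\kappa(g)$ and $\kappa(gh)\preceq\kappa(g)+\kappa(h)$.

Let $P_\alpha$ be the stabilizer of $\mathbb Re_\alpha$, and $P_\alpha^-$ the opposite parabolic subgroup. Put
$$\mathbb F_\alpha=\rho_\alpha(G)\mathbb Re_\alpha\cong G/P_\alpha,\qquad \Omega_\alpha=P_\alpha^-P_\alpha=\{g:\langle\rho_\alpha(g)e_\alpha,e_\alpha\rangle\neq0\}.$$
The complement of $\Omega_\alpha$ is the union of the cells $U^-wP$ with $w\notin W_{\Sigma\setminus\{\alpha\}}$. These are the $w$ with $w\ge s_\alpha$ in the Bruhat order. The closure relations [BT, §3] therefore give
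$$G\setminus\Omega_\alpha=\overline{U^-s_\alpha P}.\tag{4}$$

For $J\subset\Sigma$, let $L_J$ be the centralizer of $\bigcap_{\alpha\in J}\ker\alpha$, and put $K_J=K\cap L_J$. Call $H$ *$J$-dominant* if $\alpha(H)\ge0$ for $\alpha\in J$. Every element of $L_J$ is $k'e^Hk$, with $k,k'\in K_J$ and $H$ being $J$-dominant. Kostant's theorem [K] says that the Iwasawa projection of $e^HK_J$ in $L_J$, for any choice of positive roots, is $\operatorname{conv}(W_JH)$.

Put $\mathcal C_J=\sum_{\alpha\in J}\mathbb R_{\ge0}\alpha^\vee$. For $H\in\mathfrak a^+$, the sets $\operatorname{conv}(W_JH)$ and $H-\mathcal C_J$ have the same $J$-dominant points [K]. These points lie in $\mathfrak a^+$, because $\beta(\alpha^\vee)\le0$ for distinct simple roots. Hence
$$\operatorname{conv}(W_JH)=W_J\big(\mathfrak a^+\cap(H-\mathcal C_J)\big).\tag{5}$$

### Perturbations

Give $G$ a left-invariant Riemannian metric that is also right $K$-invariant, and write $|u|=d(1,u)$. If $A,B$ represent $\phi,\psi$, put $d(\phi,\psi)=\sup_x|A(x)^{-1}B(x)|$. This is a complete metric on $\mathcal A$.

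An **$\varepsilon$-product** for $\phi$ along $(x,n)$ is a product
$$A(T^{n-1}x)u_{n-1}\cdots A(x)u_0,\qquad |u_j|<\varepsilon.$$
These notions do not depend on the frames in $R$. The map $(\phi,x)\mapsto\kappa(A^n(x))$ is continuous.

All perturbation sizes below are small. The Riemannian exponential map then identifies perturbations $B=Au$ with small sections of the vector bundle $R\times_K\mathfrak g$. We may therefore multiply perturbations by cutoff functions. By the theorems of Lusin and Tietze, a Borel perturbation of size at most $\varepsilon$ agrees with a continuous one of size at most $\varepsilon$ outside a set of arbitrarily small measure.

Throughout, $D$ denotes a bound for $|\kappa|$ on all one-step factors, perturbed or not, in the neighbourhood under consideration.

### The polytopes and domination

We use two further facts from [SS, Thm. 3.2 and §5].

* $\Lambda_w$ is the set of integrals of the one-step Iwasawa cocycle against invariant probabilities on $\mathcal M_w$.
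* $Q$ has a continuous $\phi$-invariant reduction to $L_\Theta$. In its frames, the fibres of $\mathcal M_w$ are $K_\Theta wP$.

**Proposition 1.** *The integrals of $\sigma$ against invariant probabilities on $\mathcal M_w$ that project to $\mu$ form the set $w^{-1}\Pi(\phi,\mu)$. Hence $\Lambda_w=\bigcup_\mu w^{-1}\Pi(\phi,\mu)$.*

*Proof.* Changing $R$ changes $\sigma$ by a coboundary and $\kappa(A^n)$ by a bounded amount. So we may take frames in a $K_\Theta$-reduction of the invariant $L_\Theta$-bundle.

Write $A^n(x)=k'e^Hk$ in $L_\Theta$, with $H$ being $\Theta$-dominant. Kostant's theorem, for the unipotent group $L_\Theta\cap wUw^{-1}$, gives
$$\{\sigma(A^n(x),\xi):\xi\in K_\Theta wP\}=w^{-1}\operatorname{conv}(W_\Theta H).\tag{6}$$
In particular, $H/n$ is a Birkhoff average on $\mathcal M_1$. As $n\to\infty$, with $x$ arbitrary, all accumulation points of such averages lie in $\Lambda_1$. By (1), there is $c>0$ such that for all large $n$ and all $x$,
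$$\beta(H)\ge cn\quad(\beta\in\Sigma\setminus\Theta),\qquad\text{and hence}\quad H=\kappa(A^n(x)).\tag{7}$$

The support function of $\operatorname{conv}(W_\Theta H)$ at $Y$ is $\langle Y',H\rangle$, where $Y'$ is the $\Theta$-dominant point of $W_\Theta Y$. This is linear in $H\in\mathfrak a^+$. Integrating (6) and letting $n\to\infty$ shows that all the integrals lie in $w^{-1}\Pi(\phi,\mu)$.

Conversely, fix $s\in W_\Theta$. By (6), choose a measurable section $\xi_n$ of $\mathcal M_w$ with $\sigma(A^n(x),\xi_n(x))=w^{-1}s\kappa(A^n(x))$. Lift $\mu$ to its graph, average the first $n$ iterates, and take a weak-\* limit. The limit is an invariant lift of $\mu$ with integral $w^{-1}s\lambda(\phi,\mu)$. Convex combinations of these lifts give the whole polytope. ∎

**Lemma 2.** *A simple root $\alpha$ lies outside $\Theta(\phi)$ if and only if there are $c,C>0$ such that $\alpha\kappa(A^n(x))\ge cn-C$ for all $x,n$. In that case:*

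1. *$\rho_\alpha(A)$ has a continuous dominated splitting $E^+\oplus E^-$ whose dominating line $E^+(x)$ belongs to $\mathbb F_\alpha$.*
2. *There is $C'$ such that every $\psi$ near $\phi$, represented by $B$, satisfies $\alpha\notin\Theta(\psi)$ and*
$$0\le\omega_\alpha\big(\kappa(B^m(T^nx))+\kappa(B^n(x))-\kappa(B^{n+m}(x))\big)\le C'\quad\text{for all }x,m,n.\tag{8}$$

*Proof.* The forward implication is (7). Conversely, a uniform exponential gap between the first two singular values is equivalent to a dominated splitting with $\dim E^+=1$ [BG, Thm. A].

The sets $\mathbb PE^+$ and $\mathbb PE^-$ form an attractor–repeller pair. The image of $\mathcal M_1$ under $gP\mapsto\rho_\alpha(g)\mathbb Re_\alpha$ is chain transitive, so it lies in one of them. By (6) and (7), for large $n$ its fibre over $x$ contains a line on which $\rho_\alpha(A^n(x))$ attains its norm. So the image is $\mathbb PE^+$, which proves item 1.

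It follows that $\omega_\alpha$ is constant on $W_\Theta\kappa(A^n(x))$. Since $\alpha\kappa(A^n(x))>0$ for large $n$, this forces $\alpha\notin\Theta$.

Finally, domination persists under perturbation, with uniform constants. So $\omega_\alpha\kappa(B^n(x))$ differs by a uniformly bounded amount from the logarithmic expansion along the dominating line. That expansion is additive, which gives (8). ∎

## 3. Inserting a simple reflection

The cancellation mechanism behind this section goes back to Mañé and to [BV]. We need a version for arbitrary $G$ that controls the whole Cartan projection from both sides.

**Lemma 3.** *Given $\alpha\in\Sigma$ and $\varepsilon>0$, there are $c,C>0$ with the following property. Suppose $A_0,\dots,A_{m-1}\in G$ satisfy*
$$u_mA_{m-1}u_{m-1}\cdots A_0u_0\in\Omega_\alpha\quad\text{whenever all }|u_j|<\varepsilon.$$
*Then $\alpha\kappa(A_{m-1}\cdots A_0)\ge cm-C$.*

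*Proof.* **Reduction to the Levi subgroup.** Let $L=P_\alpha\cap P_\alpha^-=L_{\Sigma\setminus\{\alpha\}}$. Call a pair $(gP_\alpha,hP_\alpha^-)$ transverse if $h^{-1}g\in\Omega_\alpha$. The transverse pairs form one open orbit, isomorphic to $G/L$.

Consider the pairs $(\xi,\eta)$ such that $(u\xi,\eta)$ is non-transverse for some $|u|<\varepsilon$. They form an open set: a nearby pair is $(a\xi,b\eta)$ with $a,b$ near $1$, and $bua^{-1}$ works for it. The complement is therefore a compact subset of $G/L$. By hypothesis it contains the pairs
$$\big(A_{j-1}\cdots A_0P_\alpha,\ (A_{m-1}\cdots A_j)^{-1}P_\alpha^-\big),\qquad0\le j\le m.$$

Write these pairs as $h_j(P_\alpha,P_\alpha^-)$, with $h_j$ in a compact set depending only on $\alpha$ and $\varepsilon$. Then $l_j=h_{j+1}^{-1}A_jh_j$ lies in $L$, while $h_0\in P_\alpha$ and $h_m\in P_\alpha^-$. Since $P_\alpha^-\Omega_\alpha P_\alpha=\Omega_\alpha$, there is $r=r(\alpha,\varepsilon)>0$ such that
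$$e^{Y_j}l_{j-1}e^{Y_{j-1}}\cdots l_ie^{Y_i}\in\Omega_\alpha\quad\text{whenever }i<j\text{ and all }|Y_t|\le r.\tag{9}$$

**An inequality for the contraction rates.** Let $\mathfrak g_{\pm1}$ be the sum of the root spaces whose roots have $\alpha$-coefficient $\pm1$. Both spaces are $L$-invariant. Write $l_{ij}=l_{j-1}\cdots l_i=k'e^Hk$ in $L$, with $\beta(H)\ge0$ for simple $\beta\neq\alpha$. Inspecting the weights gives
$$\nu_{ij}:=\|\mathrm{Ad}(l_{ij})|_{\mathfrak g_{-1}}\|=\|\mathrm{Ad}(l_{ij}^{-1})|_{\mathfrak g_1}\|=e^{-\alpha(H)}.$$
We set $\nu_{ii}=1$.

Fix $Y_\pm\in\mathfrak g_{\pm\alpha}$ with $[Y_+,Y_-]=\alpha^\vee$. The representation theory of $\mathfrak{sl}_2$ gives
$$\langle\rho_\alpha(e^{aY_+}e^{bY_-})e_\alpha,e_\alpha\rangle=(1+ab)^{\omega_\alpha(\alpha^\vee)}.\tag{10}$$
For $i\le t\le j$, put $Y_\pm^t=\mathrm{Ad}(l_{it}k^{-1})Y_\pm$. Then
$$|Y_-^t|\le\nu_{it}|Y_-|,\qquad |Y_+^t|\le\nu_{tj}\nu_{ij}^{-1}|Y_+|.$$

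Choose $0<\delta\le1$ with $\delta|Y_\pm|\le r$, and fix $i\le p<j$. In (9) we may take
$$Y_t=b_tY_-^t,\quad |b_t|\le\delta\nu_{it}^{-1}\quad(t\le p),\qquad\quad Y_t=a_tY_+^t,\quad |a_t|\le\delta\nu_{ij}\nu_{tj}^{-1}\quad(t>p).$$
The product in (9) is then $l_{ij}k^{-1}e^{aY_+}e^{bY_-}k$, where $a=\sum a_t$ and $b=\sum b_t$. By (10), no such choice can give $ab=-1$. Therefore
$$\delta^2\nu_{ij}\Big(\sum_{t=i}^p\nu_{it}^{-1}\Big)\Big(\sum_{t=p+1}^j\nu_{tj}^{-1}\Big)<1.\tag{11}$$

**Exponential decay.** Keeping only the terms $t=i$ and $t=j$ shows that $\nu_{ij}\le\delta^{-2}$ for all $i,j$. Substitute this into (11), with $j-i=2q-1$ and $p=i+q-1$. We get $\nu_{ij}\le\delta^{-6}q^{-2}$.

Fix $q$ so that this is at most $1/2$. Submultiplicativity gives $\nu_{0m}\le e^{C-cm}$ for constants $c,C>0$. When $cm>C$, the vector $H$ associated with $l_{0m}$ lies in $\mathfrak a^+$, so it equals $\kappa(l_{0m})$. Thus $\alpha\kappa(l_{0m})\ge cm-C$, which is also trivially true when $cm\le C$. As $h_0$ and $h_m$ are bounded, the lemma follows after enlarging $C$. ∎

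**Lemma 4 (reflection).** *Let $\alpha\in\Theta(\phi)$ and $\varepsilon>0$. There are $m$, $C$, a nonempty open set $O\subset X$ and a neighbourhood $\mathcal N$ of $\phi$ with the following property. For all $\psi\in\mathcal N$, $x\in O$ and $g_1,g_2\in G$, some $\varepsilon$-product $g$ for $\psi$ along $(x,m)$ satisfies*
$$\Big|\kappa(g_2gg_1)-\big(H_1+H_2-\min\{\alpha(H_1),\alpha(H_2)\}\,\alpha^\vee\big)\Big|\le C,\qquad H_i=\kappa(g_i).$$

*Proof.* By Lemma 2, some $A^{m-1}(x_0)$ violates the conclusion of Lemma 3. Let $S\subset G$ be the open set of $\varepsilon$-products along $(x_0,m)$.

For all $k,k'\in K$ we have $k'Sk\not\subset\Omega_\alpha$. Otherwise, write $k'A(T^{m-1}x_0)\in P_\alpha^-k''$ with $k''\in K$, absorb $k$ and $k''$ into the first and last factors of $A^{m-1}(x_0)$, and apply Lemma 3 to get a contradiction. Since $S$ is open, (4) shows that $k'Sk$ contains an element $b\in U^-s_\alpha P$.

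If $k$, $k'$ and the $m$ cocycle factors change slightly, we obtain the *same* $b$ by changing $u_0$ slightly. Use continuous local frames and the compactness of $K\times K$. This gives $O$, $\mathcal N$ and a finite set $\mathcal B\subset U^-s_\alpha P$ such that, for all $\psi\in\mathcal N$, $x\in O$ and $k,k'\in K$, some $\varepsilon$-product $g$ has $k'gk\in\mathcal B$.

Choose $k,k'$ with $g_1\in ke^{H_1}K$ and $g_2\in Ke^{H_2}k'$. Write $b=k'gk=v\dot s_\alpha p$, where $v\in U^-$, $p\in P$, and $\dot s_\alpha\in K$ represents $s_\alpha$. Then
$$e^{H_2}be^{H_1}=(e^{H_2}ve^{-H_2})\,e^{H_2+s_\alpha H_1}\dot s_\alpha\,(e^{-H_1}pe^{H_1}).$$
The outer factors are bounded, uniformly in $H_i\in\mathfrak a^+$ and $b\in\mathcal B$. Finally, $H_1+H_2-\min_i\alpha(H_i)\,\alpha^\vee$ lies in $\mathfrak a^+$, and it equals $H_2+s_\alpha H_1$ or its image under $s_\alpha$. So it is the Cartan projection of the middle factor. ∎

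## 4. Turning finite-time growth into a Lyapunov vector

Lyapunov vectors are only semicontinuous, so Lusin's theorem alone cannot preserve a lower bound for them. We instead make corrections at infinitely many time scales.

In this section $\mu$ is ergodic and nonatomic, and we omit it from the notation. An **$(\varepsilon,N)$-scheme** for $\phi$ is a Borel choice of the factors $u_j(x)$ of an $\varepsilon$-product $g(x)$ along each $(x,N)$. No compatibility between different $x$ is required. Its **value** is $\frac1N\int\kappa(g(x))\,d\mu$. The unperturbed scheme has value $\lambda_N(\phi)$.

**Lemma 5.** *For $\varepsilon'>0$ there is $C(\varepsilon')$, depending only on $G$ and $\varepsilon'$, with the following property. Given an $(\varepsilon,N)$-scheme of value $H$ and an integer $n_1$, there is $\psi\in\mathcal A$ with $d(\phi,\psi)\le\varepsilon+\varepsilon'$ and*
$$|\lambda_n(\psi)-H|\le\frac{C(\varepsilon')}N+\frac{4DN}n\qquad(1\le n\le n_1).$$
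*For the unperturbed scheme, one can arrange $d(\phi,\psi)\le\varepsilon'$ and $\mu\{\psi\ne\phi\}\le2/N$.*

*Proof.* The cell $U^-P$ is open, dense and contained in every $\Omega_\alpha$. By compactness, there are $c>0$ and a finite set $V\subset\{|v|<\varepsilon'\}$ such that, for all $k,k'\in K$, some $v\in V$ satisfies
$$|\langle\rho_\alpha(kvk')e_\alpha,e_\alpha\rangle|\ge c\quad\text{for all }\alpha.$$
Apply this to $g\in Ke^{\kappa(g)}k$ and $\xi=k'P$. For every $g$ and $\xi$, some $v\in V$ then satisfies
$$\omega_\alpha\sigma(gv,\xi)\ge\omega_\alpha\kappa(g)+\log c\quad\text{for all }\alpha.\tag{12}$$

Let $q$ be large. Take a finite Borel partition on whose atoms each function $\kappa(g(T^{iN}x))$, $0\le i<q$, oscillates by at most $1$. The strong Rokhlin lemma gives a tower of height $qN$ and measure greater than $1-1/q$, whose base $\Gamma$ is independent of this partition. Put $g_i(y)=g(T^{iN}y)$. The mean of $\kappa(g_i)$ over $\Gamma$ is then within $1$ of $NH$.

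For $y\in\Gamma$, start with $\xi_0=P$. Let $v_i$ be the first element of $V$ satisfying (12) for $(g_i,\xi_i)$, and put $\xi_{i+1}=g_iv_i\xi_i$. Perturb the $i$-th block of $N$ levels above $y$ so that its product is $g_iv_i$. This defines a Borel perturbation $B$ of size at most $\varepsilon+\varepsilon'$.

For any interval $I$ of indices, with the product taken in time order,
$$\sum_{i\in I}\sigma(g_iv_i,\xi_i)\preceq\kappa\Big(\prod_{i\in I}g_iv_i\Big)\preceq\sum_{i\in I}\kappa(g_iv_i).$$
So the middle term is within $C_1|I|$ of $\sum_{i\in I}\kappa(g_i)$, where $C_1$ depends only on $G$ and $\varepsilon'$.

A segment of length $n$ starting on a level $t\le qN-n$ consists of complete blocks and fewer than $2N$ other steps. Hence the mean of $\kappa(B^n)$ on that level is within $(C_1+1)n/N+4DN$ of $nH$. The remaining starting points have measure at most $(n+1)/q$.

Take $q$ large, and replace $B$ by a continuous perturbation agreeing with it outside a set of very small measure. The two resulting errors in $\lambda_n$ can be made to total at most $1/N$ for all $n\le n_1$. Thus $C(\varepsilon')=C_1+2$ works.

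For the unperturbed scheme, the Borel perturbation has size at most $\varepsilon'$ and is supported on a set of measure at most $1/N$. This gives the last assertion. ∎

**Lemma 6 (realization).** *Given $\varepsilon,\delta>0$, there is $N_0$, independent of $\phi$ and $\mu$, with the following property. If $N\ge N_0$ and $H$ is the value of an $(\varepsilon,N)$-scheme for $\phi$, then some $\psi\in\mathcal A$ satisfies $d(\phi,\psi)\le3\varepsilon$ and*
$$|\omega_\alpha(\lambda(\psi)-H)|\le3\delta|\omega_\alpha|\quad\text{for all }\alpha\in\Sigma.$$

*Proof.* Take $N_0>C(\varepsilon)/\delta$. Given $N\ge N_0$, choose $M>4DN/\delta$. Then choose $M\le N_1<N_2<\cdots$, with each $N_k$ dividing $N_{k+1}$, such that
$$\sum_{k\ge1}\Big(\frac{C(2^{-k}\varepsilon)}{N_k}+\frac{4DN_k}{N_{k+1}}+\frac{4DM}{N_k}\Big)<\delta.$$

Lemma 5 gives $\psi_1$ with $d(\phi,\psi_1)\le2\varepsilon$ and $|\lambda_n(\psi_1)-H|<2\delta$ for $n=M$ and $n=N_1$. Obtain $\psi_{k+1}$ by applying Lemma 5 to the unperturbed scheme of length $N_k$ for $\psi_k$, with $\varepsilon'=2^{-k}\varepsilon$ and $n_1=N_{k+1}$. Then
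$$|\lambda_{N_k}(\psi_k)-H|<3\delta\quad\text{for all }k,$$
and $\psi_k$ converges to some $\psi$ with $d(\phi,\psi)\le3\varepsilon$.

*Upper bound.* The maps $\psi$ and $\psi_1$ differ over a set of measure at most $\sum_k2/N_k$. Hence $|\lambda_M(\psi)-\lambda_M(\psi_1)|<\delta$. By subadditivity,
$$\omega_\alpha\lambda(\psi)\le\omega_\alpha\lambda_M(\psi)\le\omega_\alpha(H)+3\delta|\omega_\alpha|.$$

*Lower bound.* For $j\le k$, subadditivity and $N_j\mid N_k$ give
$$\omega_\alpha\lambda_{N_j}(\psi_k)\ge\omega_\alpha\lambda_{N_k}(\psi_k)\ge\omega_\alpha(H)-3\delta|\omega_\alpha|.$$
Let $k\to\infty$, and then $j\to\infty$. ∎

## 5. Proofs of Theorem A and Corollary B

Let $\mathcal R$ be the left side of (2), and put $\Theta=\Theta(\phi)$. A vector $H$ belongs to $\mathcal R$ exactly when, for every $\varepsilon>0$ and all large $k$, some $\psi$ satisfies $d(\psi,\phi)<\varepsilon$ and $|\lambda(\psi,\mu_k)-H|<\varepsilon$. In particular, $\mathcal R$ is closed. Each $\mu_k$ is nonatomic, since it is ergodic with infinite support.

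**Step 1: $\mathcal R\subset\mathfrak a^+\cap\Pi(\phi,\mu)$.** The function $\omega_\alpha\lambda=\inf_n\omega_\alpha\lambda_n$ is jointly upper semicontinuous in the automorphism and the measure. For $\alpha\notin\Theta$, (8) gives $|\omega_\alpha(\lambda_n-\lambda)|\le C'/n$ near $\phi$, so $\omega_\alpha\lambda$ is jointly continuous there.

Thus every accumulation point of $\lambda(\psi_k,\mu_k)$ lies in $\mathfrak a^+\cap(\lambda(\phi,\mu)-\mathcal C_\Theta)$. Now apply (5). This step is valid for arbitrary invariant measures $\mu_k\to\mu$.

**Step 2: $\lambda(\phi,\mu)\in\mathcal R$.** For each $N$ we have $\lambda_N(\phi,\mu_k)\to\lambda_N(\phi,\mu)$. Fix a large $N$ and apply Lemma 6 to the unperturbed scheme and each $\mu_k$. This is possible because $N_0$ does not depend on the measure.

**Step 3: if $H\in\mathcal R$, $\alpha\in\Theta$ and $0<t\le\frac12$, then $H-t\alpha(H)\alpha^\vee\in\mathcal R$.** Take $\psi_k\to\phi$ with $H_k=\lambda(\psi_k,\mu_k)\to H$. Given $\varepsilon$, take $m,C,O,\mathcal N$ from Lemma 4. Fix $k$ with $\psi_k\in\mathcal N$, and let $B$ represent $\psi_k$.

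For large $N$, let $j(x)$ be the first integer $j\ge tN$ with $T^jx\in O$. Since $\mu_k$ is ergodic and $\mu_k(O)>0$, this is finite almost everywhere. The distribution of $j-\lceil tN\rceil$ does not depend on $N$.

When $j+m\le N$, write $B^N(x)=g_2B^m(T^jx)g_1$, and replace the middle factor using Lemma 4. Otherwise leave the product unchanged. The choice can be made Borel: allow error $C+1$, and take the first suitable tuple $(u_i)$ from a countable dense set.

By Kingman's theorem, $\kappa(g_1)/N\to tH_k$ and $\kappa(g_2)/N\to(1-t)H_k$ in measure. By Lemma 4 and bounded convergence, the values of these schemes tend to $H_k-t\alpha(H_k)\alpha^\vee$ as $N\to\infty$. Lemma 6 approximates this vector arbitrarily well by Lyapunov vectors of automorphisms within $3\varepsilon$ of $\psi_k$. This holds for every $\varepsilon$ and all large $k$, which proves the step.

**Step 4: every $H_0\in\mathfrak a^+\cap\Pi(\phi,\mu)$ belongs to $\mathcal R$.** As in [BB], we move along one simple root at a time. The set $\mathcal R\cap(H_0+\mathcal C_\Theta)$ is compact, and it is nonempty by Step 2 and (5). Choose in it a point $H=H_0+\sum_{\alpha\in\Theta}c_\alpha\alpha^\vee$ that minimizes $\sum c_\alpha$.

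Suppose $H\ne H_0$. Then
$$0<|H-H_0|^2=\sum c_\alpha\langle\alpha^\vee,H-H_0\rangle,$$
so some $\alpha$ has $c_\alpha>0$ and $\alpha(H)>\alpha(H_0)\ge0$. Step 3 with small $t$ contradicts minimality. This proves (2).

**Proof of (3).** Both sides are $W$-invariant. For ergodic $\nu$, we have $\lambda(\psi,\nu)\in\Lambda_{\rm Ly}(\psi)$ by the multiplicative ergodic theorem [SS, §6]. So Proposition 1, (5) and (2) give the inclusion "$\subset$".

Conversely, let $\psi_k\to\phi$, and let $H_k\in\Lambda_{\rm Ly}(\psi_k)$ converge to $H$. Passing to a subsequence and applying an element of $W$, assume $H_k\in\mathfrak a^+$. For large $k$, Proposition 1, (5) and the inclusion $\Theta(\psi_k)\subset\Theta$ give invariant measures $\nu_k$ with $H_k\in\lambda(\psi_k,\nu_k)-\mathcal C_\Theta$. Pass to a subsequence with $\nu_k\to\nu$. Step 1 gives $H\in\mathfrak a^+\cap(\lambda(\phi,\nu)-\mathcal C_\Theta)\subset\Lambda_1(\phi)$. ∎

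**Proof of Corollary B.** By (2), continuity at $\phi$ means that $\mathfrak a^+\cap\Pi(\phi,\mu)$ is a single point. This happens exactly when every $\alpha\in\Theta$ vanishes on $\lambda(\phi,\mu)$. By (1), no other simple root vanishes there. Each $\omega_\alpha\lambda(\cdot,\mu)$ is upper semicontinuous, so the continuity points are residual. ∎

## 6. Mean dimension zero

From now on $T$ is minimal. As $X$ is infinite, $T$ has no periodic points.

For closed $S\subset X$, put $\operatorname{cap}S=\max_\mu\mu(S)$, where $\mu$ ranges over invariant probabilities. By weak-\* compactness, the maximum exists, and $\operatorname{cap}S_n\downarrow\operatorname{cap}S$ whenever closed sets $S_n$ decrease to $S$.

The *small boundary property* means that $X$ has a basis of open sets $V$ with $\operatorname{cap}\partial V=0$. For infinite minimal systems it is equivalent to mean dimension zero [LW, Thm. 5.4; L, Thm. 6.2]. We use mean dimension only through this equivalence.

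We also use the semi-uniform subadditive theorem [Sc, StS]. For a subadditive sequence of continuous functions $f_n$, it says that
$$\lim_n\frac1n\max_Xf_n=\sup_{\mu\text{ ergodic}}\ \lim_n\frac1n\int f_n\,d\mu.\tag{13}$$

**Proof of Theorem C(1).** We follow the strategy of [AB] and [B], including Bochi's choice of a semicontinuous functional. Lemma 4 supplies the perturbation for general $G$.

By Lemma 2, $\Theta(\psi)\subset\Theta(\phi)$ for $\psi$ near $\phi$. So $\Theta$ is locally constant on an open dense set. It suffices to work in a small open set $\mathcal U$ on which $\Theta$ is constant and (8) holds uniformly for all simple roots outside $\Theta$. We may assume $r=|\Theta|\ge1$.

Let $\zeta$ be the sum of the positive roots in $\operatorname{span}\Theta$. Then $\zeta(\alpha^\vee)\ge2$ for $\alpha\in\Theta$, and
$$\zeta=\sum_{\alpha\in\Theta}b_\alpha\alpha=\sum_{\alpha\in\Sigma}c_\alpha\omega_\alpha,\qquad b_\alpha,c_\alpha>0\text{ for }\alpha\in\Theta.$$
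By (8), there is $C_0\ge0$ such that $\zeta\kappa(A^n)+C_0$ is subadditive for every $\phi\in\mathcal U$. Hence
$$Z(\phi)=\lim_n\frac1n\max_x\zeta\kappa(A^n(x))=\inf_n\frac1n\Big(\max_x\zeta\kappa(A^n(x))+C_0\Big)$$
is upper semicontinuous on $\mathcal U$.

If $Z(\phi)=0$, then $\phi$ is flat by Proposition 1. Continuity points of $Z$ are residual. So it suffices to show that $Z$ is discontinuous at any $\phi$ with $z=Z(\phi)>0$. Fix such a $\phi$ and a small $\varepsilon>0$.

**Claim.** *There is $\theta\in(0,1)$, depending only on $G$ and $\Theta$, such that for all large $n$ and every $x$, some $\varepsilon$-product $g$ along $(x,n)$ has $\zeta\kappa(g)<(1-\theta)zn$.*

In the proof, $c_1,C_1,C_2$ depend only on $G$ and $\Theta$, and the $o(n)$ terms are uniform in $x$. We may assume $\zeta\kappa(A^n(x))\ge(1-\theta)zn$.

Cut the segment into $r+1$ pieces whose lengths differ by at most one. Let $H_0,\dots,H_r$ be the Cartan projections of their products. Then $\zeta(H_i)\le zn/(r+1)+o(n)$.

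The defect $\Delta=\sum H_i-\kappa(A^n(x))$ satisfies $\Delta\succeq0$ and $\zeta(\Delta)\le\theta zn+o(n)$. By (8), $\omega_\beta(\Delta)$ is bounded for $\beta\notin\Theta$. Consequently
$$|\Delta|\le C_1\theta zn+o(n),\qquad \zeta(H_i)\ge\Big(\frac1{r+1}-\theta\Big)zn-o(n).$$
Take $\theta<1/(2r+2)$. For each $i$, some root of $\Theta$ is then at least $c_1zn$ on $H_i$. By the pigeonhole principle, one root $\alpha$ serves for two indices $i<j$.

Take $O$ and $m$ from Lemma 4 for $\alpha$. By minimality, the orbit visits a point $y\in O$ within bounded time after the end of piece $i$. Write $A^n(x)=g_2A^m(y)g_1$.

The defects of the two products formed from pieces $0,\dots,i$ and from pieces $i+1,\dots,r$ lie between $0$ and $\Delta$ in the order $\preceq$. So $\kappa(g_1)$ and $\kappa(g_2)$ are within $C_2\theta zn+o(n)$ of $\sum_{l\le i}H_l$ and $\sum_{l>i}H_l$, respectively. If $\theta$ is small, both $\alpha\kappa(g_1)$ and $\alpha\kappa(g_2)$ are therefore at least $c_1zn/2$.

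Lemma 4 now gives an $\varepsilon$-product $g$ along $(x,n)$ with $\zeta\kappa(g)\le(1-c_1)zn+o(n)$. Taking also $\theta<c_1$ proves the claim.

**The global perturbation.** Choose $N$ such that the claim holds for $n\ge N$ and $C_0/N<\theta z/4$. Choose a nonempty open set $\Gamma$ with $\operatorname{cap}\partial\Gamma=0$, so small that its return times are at least $N$. By minimality they are at most some $N'$, and the first-return columns over $\Gamma$ partition $X$.

The inequality in the claim is strict, so it persists locally in $x$. We may therefore cover $X$ by open sets $V_1,\dots,V_p$ with $\operatorname{cap}\partial V_l=0$ such that, on each $V_l$ and for each $n\in[N,N']$, the factors of a suitable $\varepsilon$-product are chosen continuously.

Along the column over $y\in\Gamma$, use the product associated with the return time of $y$ and the first $V_l$ containing $y$. The resulting Borel perturbation is continuous outside the closed set
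$$S=\bigcup_{|i|\le N'}T^i\Big(\partial\Gamma\cup\bigcup_l\partial V_l\Big),\qquad\operatorname{cap}S=0.$$
Choose a closed neighbourhood $S'$ of $S$ with $|\zeta|DN'\operatorname{cap}S'<\theta z/4$. Multiply the perturbation by a cutoff that vanishes on $S$ and equals $1$ outside $S'$. This gives a continuous $\psi$ with $d(\phi,\psi)\le\varepsilon$.

Let $\mu$ be ergodic, and decompose a typical orbit into columns. Columns that miss $S'$ satisfy the bound in the claim. Columns that meet $S'$ occupy a proportion of time at most $N'\mu(S')$. By subadditivity,
$$\zeta\lambda(\psi,\mu)\le(1-\theta)z+C_0/N+|\zeta|DN'\mu(S')\le(1-\theta/2)z.$$
By (13), $Z(\psi)\le(1-\theta/2)z$. Since $\theta$ does not depend on $\varepsilon$, the function $Z$ is discontinuous at $\phi$. ∎

## 7. Positive mean dimension

The next lemma gives a map $F$ that agrees with any prescribed continuous map into the unit ball on most of the set $\{|F|\le2\}$, for a suitable invariant measure. We will use it to force either expansion or contraction along any continuous line field.

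**Lemma 7.** *Suppose that the small boundary property fails. For every $d\ge1$, there are $F\in C(X,\mathbb R^d)$ and $c>0$ such that*
$$\operatorname{cap}\{|F|\le2\}\le\tfrac32c,\qquad \operatorname{cap}\{F=f\}\ge c\quad\text{for every }f\in C(X,\mathbb R^d)\text{ with }\|f\|_\infty\le1.$$

*Proof.* We first show that $\operatorname{cap}F^{-1}(0)$ has positive infimum on some nonempty open subset of $C(X,\mathbb R^d)$. Suppose not. Then for every $\eta>0$, the maps with $\operatorname{cap}F^{-1}(0)<\eta$ are dense.

Fix distinct integers $k_1,\dots,k_d$ and a closed set $S$ whose images $T^{k_i}S$ are disjoint. Consider the functions $h\in C(X,\mathbb R)$ with
$$\operatorname{cap}\{x\in S:h(T^{k_1}x)=\dots=h(T^{k_d}x)=0\}<\eta.$$
They form an open set, by continuity of $\operatorname{cap}$ along decreasing closed sets. They also form a dense set. Indeed, approximate $(h\circ T^{k_i})_i$ by a map $F$ with $\operatorname{cap}F^{-1}(0)<\eta$. Tietze's theorem gives $h'$ near $h$ with $h'\circ T^{k_i}=F_i$ on $S$ for every $i$.

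Since there are no periodic points, for each tuple $(k_i)$ finitely many such sets $S$ cover $X$. By Baire's theorem, a dense set of functions $h$ has the following property: for every invariant measure, almost every orbit visits $h^{-1}(0)$ fewer than $d$ times. Poincaré recurrence then gives $\operatorname{cap}h^{-1}(0)=0$.

Given a point $x$ in an open set $V$, approximate by such an $h$ a function equal to $1$ at $x$ and to $-1$ outside $V$. Then $x\in\{h>0\}\subset V$, and the boundary of $\{h>0\}$ has capacity zero. This is the small boundary property, a contradiction.

So there is a nonempty open set $\mathcal O$ with $c=\inf_{F\in\mathcal O}\operatorname{cap}F^{-1}(0)>0$. Choose $F_0\in\mathcal O$ with $\operatorname{cap}F_0^{-1}(0)<\frac32c$. For small $t>0$, we have $\operatorname{cap}\{|F_0|\le2t\}<\frac32c$, and the closed $t$-ball about $F_0$ lies in $\mathcal O$. Take $F=F_0/t$. ∎

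**Proof of Theorem C(2).** Apply Lemma 7 with $\mathbb R^d=\mathfrak s$. Let $\chi(t)$ equal $1$ on $[0,1]$, equal $2-t$ on $[1,2]$, and vanish for $t\ge2$. Put
$$Y(x)=\chi(|F(x)|)F(x),\qquad A(x)=\exp Y(x).$$
Then $|\kappa(A(x))|=|Y(x)|\le1$, and $A=1$ outside $\{|F|\le2\}$.

Let $\mathcal V$ consist of the cocycles $B=\exp(Y')A$, where $Y':X\to\mathfrak g$ is continuous and $\|Y'\|_\infty<\varepsilon$. Take $\varepsilon$ so small that $\mathcal V$ is open and $|\kappa(\exp Y'(x))|\le c/4$. Fix $B\in\mathcal V$ and $\alpha\in\Sigma$, and put $a=|\omega_\alpha|$.

**Step 1: every line field is expanded by one measure and contracted by another.** For continuous $\ell:X\to\mathbb F_\alpha$, put
$$\varphi_\ell(x)=\log\|\rho_\alpha(B(x))|_{\ell(x)}\|.$$
We claim that there are invariant probabilities $\mu_+$ and $\mu_-$ with
$$\int\varphi_\ell\,d\mu_+\ge ac/4,\qquad\int\varphi_\ell\,d\mu_-\le-ac/4.\tag{14}$$

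Let $H_\alpha\in\mathfrak a$ be the unit vector with $\omega_\alpha(H_\alpha)=a$. It is fixed by $K\cap P_\alpha$. So the formula
$$\tau(\rho_\alpha(k)\mathbb Re_\alpha)=\mathrm{Ad}(k)H_\alpha\qquad(k\in K)$$
defines a continuous map from $\mathbb F_\alpha$ to the unit sphere of $\mathfrak s$. The element $\exp(\pm\tau(\ell))$ acts on the line $\ell$ by the scalar $e^{\pm a}$.

Lemma 7 gives measures $\mu_\pm$ with $\mu_\pm\{F=\pm\tau\circ\ell\}\ge c$. On that set, $A$ stretches $\ell$ by exactly $e^{\pm a}$. The rest of $\{|F|\le2\}$ has $\mu_\pm$-measure at most $c/2$, and there the logarithmic stretch lies in $[-a,a]$. Elsewhere it is zero.

Passing from $A$ to $B$ changes the logarithmic stretch by at most $ac/4$. Hence $\pm\int\varphi_\ell\,d\mu_\pm\ge ac-ac/2-ac/4$, which is (14).

**Step 2: $\alpha\in\Theta(B)$.** Otherwise, Lemma 2 gives a continuous dominating line field $E^+:X\to\mathbb F_\alpha$. For every invariant $\mu$ we would have $\int\varphi_{E^+}\,d\mu=\omega_\alpha\lambda(B,\mu)\ge0$. This contradicts the second inequality in (14).

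**Step 3: $B$ has exponential growth.** We construct an almost invariant line field. Let $\eta>0$. Points have capacity zero, so some closed ball $S$ of positive radius has $\operatorname{cap}S<\eta$. Choose a continuous $b:X\to[0,1]$ that vanishes on a nonempty open set and equals $1$ outside $S$.

Put $B_t=\exp(tY')\exp(tY)$, so that $B_0=1$ and $B_1=B$. Define
$$t_j(x)=\prod_{i=1}^jb(T^{-i}x),\qquad h(x)=B_{t_1(x)}(T^{-1}x)\,B_{t_2(x)}(T^{-2}x)\cdots.$$
By minimality, $t_j\equiv0$ for all large $j$. So the product is finite and $h$ is continuous.

If $x\notin S$, then $t_1(Tx)=1$ and $t_{j+1}(Tx)=t_j(x)$. Therefore $h(Tx)=B(x)h(x)$. The line field $\ell=\rho_\alpha(h)\mathbb Re_\alpha$ thus satisfies $\ell(Tx)=\rho_\alpha(B(x))\ell(x)$ outside $S$.

Fix $n$. Outside $\bigcup_{j<n}T^{-j}S$, we have $\sum_{j<n}\varphi_\ell(T^jx)\le\omega_\alpha\kappa(B^n(x))$. Integrating against the measure $\mu_+$ from (14) gives
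$$nac/4\le\max_x\omega_\alpha\kappa(B^n(x))+n^2\eta\max_x\omega_\alpha\kappa(B(x)).$$
Let $\eta\to0$ with $n$ fixed. We obtain $\max_x\omega_\alpha\kappa(B^n(x))\ge nac/4$ for every $n$. By (13), some ergodic $\mu_\alpha$ has $\omega_\alpha\lambda(B,\mu_\alpha)\ge|\omega_\alpha|c/5$.

**Conclusion.** Since $\alpha$ was arbitrary, Step 2 gives $\Theta(B)=\Sigma$. Let $\mu$ be the average of the measures $\mu_\alpha$. The map $\lambda(B,\cdot)$ is affine, and each $\omega_\alpha$ is nonnegative on $\mathfrak a^+$. Hence
$$\omega_\alpha\lambda(B,\mu)\ge\frac{c\,|\omega_\alpha|}{5|\Sigma|}\quad\text{for all }\alpha\in\Sigma.$$
So every $H\in\mathfrak a^+$ with $|H|\le c/(5|\Sigma|)$ lies in $\lambda(B,\mu)-\mathcal C_\Sigma$. By (5) and Proposition 1, the Morse spectrum of every $B\in\mathcal V$ contains the ball of radius $c/(5|\Sigma|)$ about $0$. ∎

## References

* [AB] A. Avila, J. Bochi, *A uniform dichotomy for generic SL(2,ℝ) cocycles over a minimal base*, Bull. Soc. Math. France 135 (2007), 407–417.
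* [AS] L. A. Alves, L. A. B. San Martin, *Conditions for equality between Lyapunov and Morse decompositions*, arXiv:1405.6565.
* [B] J. Bochi, *Generic linear cocycles over a minimal base*, arXiv:1302.5542.
* [BB] J. Bochi, C. Bonatti, *Perturbation of the Lyapunov spectra of periodic orbits*, Proc. London Math. Soc. 105 (2012), 1–48.
* [BG] J. Bochi, N. Gourmelon, *Some characterizations of domination*, Math. Z. 263 (2009), 221–231.
* [BQ] Y. Benoist, J.-F. Quint, *Random Walks on Reductive Groups*, Springer, 2016.
* [BT] A. Borel, J. Tits, *Compléments à l'article « Groupes réductifs »*, Publ. Math. IHÉS 41 (1972), 253–276.
* [BV] J. Bochi, M. Viana, *The Lyapunov exponents of generic volume-preserving and symplectic maps*, Ann. of Math. 161 (2005), 1423–1485.
* [GGKW] F. Guéritaud, O. Guichard, F. Kassel, A. Wienhard, *Anosov representations and proper actions*, Geom. Topol. 21 (2017), 485–584.
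* [K] B. Kostant, *On convexity, the Weyl group and the Iwasawa decomposition*, Ann. Sci. École Norm. Sup. 6 (1973), 413–455.
* [L] E. Lindenstrauss, *Mean dimension, small entropy factors and an embedding theorem*, Publ. Math. IHÉS 89 (1999), 227–262.
* [LW] E. Lindenstrauss, B. Weiss, *Mean topological dimension*, Israel J. Math. 115 (2000), 1–24.
* [Sc] S. J. Schreiber, *On growth rates of subadditive functions for semiflows*, J. Differential Equations 148 (1998), 334–350.
* [Si] K. Sigmund, *On dynamical systems with the specification property*, Trans. Amer. Math. Soc. 190 (1974), 285–299.
* [SS] L. A. B. San Martin, L. Seco, *Morse and Lyapunov spectra and dynamics on flag bundles*, arXiv:0709.3278.
* [StS] R. Sturman, J. Stark, *Semi-uniform ergodic theorems and applications to forced systems*, Nonlinearity 13 (2000), 113–143.
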